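# A signed-loop derivation of the generating function for 2-convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-avoiding polygon on the square lattice is $m$-convex if it is $2m$ steps longer than the boundary of its minimum bounding rectangle. James, Jensen and Guttmann obtained the anisotropic generating function for $m=2$ by classifying the positions of the indents. We derive it in closed form without such a classification. The Kac–Ward formula replaces polygons by signed loops that need not avoid themselves, and these are summed by inverting one tridiagonal matrix. The remaining corrections are products of simpler series.

## 1. Introduction

Convex polygons are among the few classes of self-avoiding polygons that have been counted exactly. Delest and Viennot [3] counted them by perimeter, and Lin and Chang [4] by width and height. Later proofs remove self-intersections by inclusion–exclusion [5] or by cancelling pairs of crossing paths [6, 7].

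Enting, Guttmann, Richmond and Wormald [8] graded all polygons by their concavity index $m$, and Lin [9] solved the case $m=1$. James, Jensen and Guttmann [1] solved the case $m=2$ by cutting each polygon along its indents and rejoining the pieces with Hadamard products. Their argument has eight cases, most with several sub-cases, and refers to [2] and a thesis for much of the calculation. We know of no other proof.

Here we compare two standard expansions of the Ising free energy. One is a sum over signed loops. The other is a sum over clusters of polyominoes, in which the polygons are the leading terms. Sorting a free energy by bounding rectangle is the idea of the finite lattice method [10]. For $m=0$ the cancellation between loops is of the kind used in [6, 7]. For $m=2$ it leaves two cases, and the position of an indent is never specified.

The result is an explicit closed form, whereas [1] prints expanded polynomials. We have not multiplied our formula out in full; section 5.3 records the comparisons we made. The proof uses nothing from [1] or [2].

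Section 2 fixes notation and section 3 develops the tools. Section 4 treats $m=1$ as an example, and section 5 treats $m=2$.

## 2. Definitions and notation

**Polyominoes.** A polyomino is a finite, non-empty, edge-connected set of cells. Polygons are identified with polyominoes that have no hole. We abbreviate minimum bounding rectangle to MBR.

**Excess.** A multiset of $2a$ horizontal and $2b$ vertical edges has weight $x^ay^b$. If its MBR has width $W$ and height $H$, its *excess* is $(a-W,\,b-H)$. The sum of the two entries is the concavity index. We write $C_{ab}$ for the generating function of polygons of excess $(a,b)$, and $\mathcal C_m$ for that of $m$-convex polygons, up to translation.

**Operators.** A bar exchanges $x$ and $y$, so that $\mathcal C_2=C_{20}+C_{11}+\bar C_{20}$. We put $\theta_x=x\partial_x$ and $\theta_y=y\partial_y$. Following [5], $E$ averages over the two values $s=\pm\sqrt x$.

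**Abbreviations.**
$$j=1-x,\quad k=1-y,\quad n=1-x-y,\quad \alpha=1+x-y,\quad\beta=1-x+y,$$
$$D=k^2-x,\qquad \Delta=\alpha^2-4x,\qquad Z=\Delta^{-1/2}.$$

**Convex series.** Square brackets sum a statistic over convex polygons, with their weights. Let $\mathsf t,\mathsf b,\mathsf l$ be the lengths of the top row, bottom row and left column, and put
$$C=[1],\qquad M=[\mathsf t],\qquad T=[\mathsf{tb}],\qquad T'=[\mathsf{tl}].$$
A *corner polygon* is a convex polygon containing a specified corner cell of its MBR. These are counted by $U$, and $R$ is the sum of $\mathsf t$ over those containing the bottom-left corner. Single columns are counted by $F=xy/k$, and $V=U-F$. We use the classical series $S=(n-\sqrt\Delta)/2$ for staircase polygons and $xyj/\bar D$ for pyramids [4].

## 3. Enumeration techniques

### 3.1 Signed loops and clusters

Give the edges of a finite rectangle independent weights. Let $\Xi$ be the sum, over all sets of cells, of the weight of the boundary. These boundaries are exactly the even subgraphs. The Kac–Ward formula [11], in the form proved in [12], is the power series identity
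$$\log\Xi=-\frac12\sum_\gamma\frac{(-1)^{\operatorname{rot}\gamma}}{\operatorname{mult}\gamma}\operatorname{wt}(\gamma).\tag{1}$$
The sum is over *loops*: oriented, closed, non-backtracking walks with no marked starting point. Here $\operatorname{rot}$ is the total turning angle divided by $2\pi$, and $\operatorname{mult}$ is the length divided by the least period.

Two sets of cells are *in contact* if they contain equal or edge-adjacent cells. Splitting a set into components expresses $\Xi$ as a sum over families of polyominoes with no contacts. The Mayer expansion [13, chapter 5] therefore gives
$$\log\Xi=\sum_{q\ge1}\frac1{q!}\sum_{P_1,\dots,P_q}\prod_i\operatorname{wt}(P_i)\sum_{\mathcal G}(-1)^{|\mathcal G|},\tag{2}$$
where $\mathcal G$ runs over the edge sets of connected spanning subgraphs of the contact graph. A family with connected contact graph is a *cluster*.

The two expansions agree monomial by monomial. We may therefore sort both by excess, and weight both by the number of edges on a given part of the MBR.

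Call two sets *glued* if they are in contact and their MBRs share exactly one line, meaning one row or one column. A *chain* is a cluster of three convex polygons of total excess two.

**Proposition 1.** *Let $L^{(m)}$ be the part of (1) of total excess $m$. Then $\mathcal C_0=L^{(0)}$, the difference $\mathcal C_1-L^{(1)}$ counts glued pairs of convex polygons, and*
$$\mathcal C_2=L^{(2)}+\mathrm{Glue}+\mathrm{Chain}+\mathrm{Pair}-\mathrm{Hole}.\tag{3}$$
*Here Glue counts a signed cluster of excess one with a convex polygon glued to it. Chain counts chains. Pair counts unordered pairs of convex polygons in contact that share two lines, with weight $\frac12$ if they coincide. Hole counts polyominoes with a hole that are obtained by deleting one cell from a convex polygon.*

*Proof.* Assemble a cluster one piece at a time, keeping it connected. Each new piece adds its own excess, plus the number of lines it shares with the union of the earlier pieces. That number is at least one. So total excess at most two allows at most three pieces.

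With three pieces, all are convex and each addition is a gluing. The first two have no common cell, and the third touches their union along a single edge. The contact graph is thus a path, and the coefficient in (2) is $+1$. A pair has coefficient $-1$, halved for equal pieces.

Every line through a hole adds one to the excess. Hence holes first occur at excess two, and they are single cells removed from convex polygons. This proves the claims for $m=0,1$.

A pair of excess two either belongs to Pair or consists of a convex polygon glued to a 1-convex one. Now $\mathcal C_1$ is $L^{(1)}$ plus the glued pairs, and each chain arises from two glued pairs. The second kind is therefore counted by $\mathrm{Glue}+2\,\mathrm{Chain}$. So
$$L^{(2)}=\mathcal C_2+\mathrm{Hole}-\mathrm{Pair}-(\mathrm{Glue}+2\,\mathrm{Chain})+\mathrm{Chain}.\qquad\square$$

We write $L_1,L_2,L_{11}$ for the loop sums of excess $(1,0),(2,0),(1,1)$. The series $M_1,N_1,U_1$ are obtained from $L_1$ by weighting each loop by its number of steps on, respectively, the top of the MBR, its left side, and the first edge of its top.

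### 3.2 Loop sums as traces

Confine loops to the abscissae $0,\dots,W$, and give each horizontal step weight $\sigma$. Put $p=\sigma^2$, $c=2p/(1-p)$ and $\kappa=1+c$. Define matrices
$$K_{ab}=\sigma^{|a-b|},\qquad J_{ab}=\operatorname{sgn}(a-b)\,\sigma^{|a-b|}.$$

Between consecutive vertical steps a loop makes a straight horizontal run. If the two steps are opposite, the run is non-empty and makes a half turn. The sign $(-1)^{\operatorname{rot}}$ is the product of the directions $\pm1$ of these turning runs. So the loops with a given cyclic sequence of vertical steps are summed by a trace, with $J$ for each turning run and $K$ for every other run.

Let $e_0,e_W$ be the extreme basis vectors, let $\Gamma=K(e_0e_0^T+e_We_W^T)K$, and let a dot denote $\sigma\partial_\sigma$. Then
$$JK-KJ=cK(e_We_W^T-e_0e_0^T)K,\qquad J^2=K^2-2\kappa K+1+c\Gamma,\tag{4}$$
$$Je_0=(K-1)e_0,\qquad 2\dot J=JK+KJ,\qquad 2\dot K=K^2+J^2-1.\tag{5}$$
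To see this, let $\Lambda$ be the lower triangle of $K$, including the diagonal. Then $K=\Lambda+\Lambda^T-1$ and $J=\Lambda-\Lambda^T$. Geometric sums give $\dot\Lambda=\Lambda^2-\Lambda$ and $(1-p)\Lambda\Lambda^T=K-pKe_0e_0^TK$. The formula for $\Lambda^T\Lambda$ has $e_W$ in place of $e_0$. Note that reversing the abscissae fixes $K$ and negates $J$.

Put $\tau(a,b)=\operatorname{tr}JK^aJK^b$ and $h=H-1$. For loops of height $H$ and vertical excess zero, the plain sum and the three weighted sums are
$$\begin{aligned}\mathcal L_H&=-\tfrac12\tau(h,h),&\mathcal M_H&=-\tfrac12\tau(h+1,h),\\ \mathcal N_H&=-\sum_{a+b=h}e_0^TK^aJK^hJK^be_0,&\mathcal U_H&=e_0^TK^HJK^he_0.\end{aligned}\tag{6}$$
For $\mathcal M$ we replaced the top $J$ by $\dot J$, and for $\mathcal U$ by $Ke_0e_0^T-e_0e_0^TK$. The commutator in (4) gives
$$\tau(h+2,h)=-2(\mathcal L_{H+1}+c\,\mathcal U_{H+1}),\qquad \mathcal U_H=\tfrac c2\big((e_0^TK^He_0)^2-(e_0^TK^He_W)^2\big).\tag{7}$$

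Write $\mathcal L=\sum_H y^H\mathcal L_H$, and similarly for the others. To pass to loops of exact width, multiply by $(1-x/p)^2(x/p)^W$, sum over $W$, and set $p=\epsilon x$. The coefficient of $\epsilon^i$ is then the generating function for horizontal excess $i$. The loops in $\mathcal N$ and $\mathcal U$ touch the left wall, so they need only one factor $1-x/p$.

### 3.3 Evaluating the traces

Let $G=(1-\eta K)^{-1}$, $\Phi=e_0^TKGe_0$ and $\Psi=e_0^TKGe_W$. Define a power series $\varphi$ in $\eta$ by $\frac c2\eta\varphi^2-(1-\eta)\varphi+1=0$, and put
$$\lambda=1+\eta\varphi,\qquad\nu=1-\eta-c\eta\varphi,\qquad\rho=\tfrac c2\eta\varphi^2(\sigma\lambda)^W.$$
With a prime for $\partial_\eta$, we have $\nu^2=1-2\kappa\eta+\eta^2$ and $\lambda'=\lambda/\nu$.

The matrix $(1-p)K^{-1}$ is tridiagonal. Its off-diagonal entries are $-\sigma$, and its diagonal entries are $1+p$, less $p$ at each end. The vector with entries $(\sigma\lambda)^{-a}-\frac c2\eta\varphi^2(\sigma\lambda)^a$ is annihilated by every row of $K^{-1}-\eta$ but the last. Inverting by means of this vector and its reflection gives
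$$A:=1-\eta-c\eta\Phi=\nu\,\frac{1+\rho^2}{1-\rho^2},\qquad B:=c\eta\Psi=\frac{2\nu\rho}{1-\rho^2},\qquad\det(1-\eta K)=\frac{1-\rho^2}{\varphi^2\nu\lambda^W}.\tag{8}$$
Commuting $J$ past $G$ gives
$$JGe_0=-e_0+KG(Ae_0+Be_W).\tag{9}$$

A tilde replaces $\eta$ by a second variable $\tilde\eta$, and $\delta f=(f-\tilde f)/(\eta-\tilde\eta)$. Let $\langle f\rangle$ be the constant term in $\eta$ after setting $\tilde\eta=y/\eta$. Put $\chi=(\eta+\tilde\eta)/(2y)$.

We have $\operatorname{tr}JGJ\tilde G=\operatorname{tr}J^2G\tilde G+\frac12\operatorname{tr}[J,G][J,\tilde G]$, where the brackets are commutators. Hence (4) and (7) give
$$\mathcal L=-\tfrac y2\Big\langle\delta(\eta\operatorname{tr}J^2G)+c^2y\big((\delta\Phi)^2-(\delta\Psi)^2\big)\Big\rangle,\qquad\mathcal U=\tfrac{cy}2\langle\Phi\tilde\Phi-\Psi\tilde\Psi\rangle.$$
Up to terms affine in $W$, (4) also gives $\operatorname{tr}J^2G=2c\Phi/\eta-(\nu^2/\eta)\,\partial_\eta\log\det(1-\eta K)$.

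For $\mathcal N=-y\langle e_0^TGJ\tilde GJGe_0\rangle$ we use (9) twice, together with $KG\tilde G=\delta G$ and $(KG)^2\tilde G=(\delta G)'$. For $W\ge1$ this gives
$$\mathcal N=\tfrac yc\big\langle\kappa-\tilde\eta-\tilde A+2A(1+\delta A)-2B\,\delta B-(A^2+B^2)(\delta A)'+2AB(\delta B)'\big\rangle.$$

Marking one more top edge replaces a $J$ by $\dot J$. By (4)–(7), this inserts a factor $\chi$ in the constant term. Inserting $\chi$ in $\mathcal L$ gives $\mathcal M$. At excess zero, inserting it in $\mathcal U$ gives $R$, and inserting it in $\mathcal N$ gives $T'+U/2$. Marking both top and bottom gives $\mathcal L_{H+1}+\frac c2\mathcal U_{H+1}$, and hence $T$.

Now substitute (8) and expand in $\rho$ and $\tilde\rho$. Only even degrees occur.

- Terms of degree zero are affine in $W$, and constant in the case of $\mathcal N$ and $\mathcal U$. They affect only widths at most one.
- Terms of degree four or more are $O(p^{2W+4})$ in $\mathcal L,\mathcal M$ and $O(p^{2W+3})$ in $\mathcal N,\mathcal U$. They affect only loops whose excess is at least two and at least their width.

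So the quadratic terms determine our series, except at width at most one, or at most two in the case of $L_2$. After symmetrising $\mathcal N$ in $\eta$ and $\tilde\eta$, these terms are
$$\begin{aligned}
\mathcal L&:\ -\tfrac y2\Big\langle\delta\big(\nu^2(\rho^2)'-4\nu\rho^2/\eta\big)-4y\big(\delta(\nu\rho/\eta)\big)^2-4cy\,\delta\varphi\;\delta(\nu\rho^2/\eta)\Big\rangle,\\
\mathcal N&:\ \tfrac yc\Big\langle\delta\big(\nu^2(\nu\rho^2)'\big)+4\,\delta\nu\;\delta(\nu^2\rho^2)-4\,\delta(\nu\rho)\,\delta(\nu^2\rho)\Big\rangle,\\
\mathcal U&:\ -\tfrac2c\Big\langle\nu\tilde\nu\rho\tilde\rho+cy\,\tilde\varphi\nu\rho^2/\eta\Big\rangle.
\end{aligned}\tag{10}$$
The sums over $W$ are geometric. Put $r=(1-\epsilon)/(1-\epsilon x)$, so that $c(1-x/p)=-2xr$. Passing to exact width makes the substitution
$$\rho\tilde\rho\ \mapsto\ x^2r^2\,\frac{\eta\tilde\eta\,\varphi^2\tilde\varphi^2}{1-x\lambda\tilde\lambda},$$
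and likewise for $\rho^2$ and $\tilde\rho^2$. The prefactor $1/c$ in $\mathcal N$ and $\mathcal U$ becomes $-1/(2xr)$.

At each order in $\epsilon$ the integrands are rational in $\eta$. Each constant term is therefore a finite sum of residues outside the circle $|\eta|^2=|y|$. There are three kinds.

**(a)** At $x\lambda\tilde\lambda=1$, put $\mu=(1-1/\lambda)(1-1/\tilde\lambda)$, $g=\epsilon/(1-\epsilon x)^2$ and $\Delta_\mu=\Delta(x,\mu)$. Then
$$y=r\mu+g\mu^2,\qquad\varphi\tilde\varphi=\frac\mu{xy},\qquad\nu\tilde\nu=xr^2-g\Delta_\mu,\qquad(\eta-\tilde\eta)^2=r^2\Delta_\mu.$$
The contribution to $\langle f/(1-x\lambda\tilde\lambda)\rangle$ is $f\nu\tilde\nu\Delta_\mu^{-1/2}\,d\mu/dy$. For example, $\mathcal L$ receives $-4\mu^2(xr^2-g\Delta_\mu)^2\Delta_\mu^{-3/2}\,d\mu/dy$. These are the terms odd in $Z$.

**(b)** At $\lambda=1/s$, put $t=1-s$. Then $\eta=t(1-\epsilon s)/(1-\epsilon x)$ and $\nu=sr$. The contribution to $\langle f/(1-x\lambda^2)\rangle$ is $E[\nu f/\eta]$.

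**(c)** The poles at $1$ and $\infty$ affect only widths at most one, except in the terms containing $\delta\varphi$ or $\delta\nu$. In those terms use $\varphi=(1-\eta)^{-1}+\frac c2\eta(1-\eta)^{-3}+O(c^2)$, together with the following identity and its derivatives at $a=1$:
$$\Big\langle\frac1{(a-\eta)(a-\tilde\eta)(b-\eta)(b-\tilde\eta)}\Big\rangle=\frac{ab+y}{(a^2-y)(b^2-y)(ab-y)}.$$

Width one is counted directly. At excess zero we have a single column. At excess one we have two glued columns, which contribute $-F^2$ to $L_1,M_1,U_1$ and $-\theta_yF^2$ to $N_1$.

Put $d=t^2-y$ and $w=y/d$. Expanding the residues to orders $\epsilon^0$ and $\epsilon^1$ gives
$$\begin{aligned}
C&=\frac{xy(n-xy)}\Delta+\frac{4x^2y^2n}{\Delta^2}-4x^2y^2Z^3,\qquad U=xyZ,\\
M&=\frac{xy(\alpha+x)}\Delta+\frac{4x^2y^2\alpha}{\Delta^2}-2x^2y\beta Z^3,\qquad R=\tfrac x2(\beta Z-1),\\
T'&=\frac{xy(5+x+y)}{2\Delta}+\frac{8x^2y^2}{\Delta^2}-xy\alpha\beta Z^3-\tfrac12xyZ,\qquad T=\frac{C-xU-xy}y,
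\end{aligned}\tag{11}$$
$$\begin{aligned}
U_1={}&xy^2n\alpha Z^3-2xy(j+2y)Z-\frac{2y}Z+\frac{2x^2y^2}{kD}+2yk+\frac{xy^2}k,\\[4pt]
L_1={}&-12x^2y^3n\alpha Z^5+4x^2y^2(j+4y)Z^3+8xy^2Z\\
&+xy\,E\big[4xw^3+(6x-3s)w^2+(2x-6)w\big]+\frac{4x^2y^2}k\Big(\frac{j+3y}\Delta-\frac{2y}D\Big)-2yF-F^2,\\[4pt]
M_1={}&-6x^2y^2n\alpha\beta Z^5+2x^2y(2j^2+3y-5xy+5y^2)Z^3+4xy\beta Z\\
&+\tfrac x2E\big[t\big(8xw^3+(8x-6s)w^2+(x+3s-12)w\big)\big]\\
&+\frac{4x^2y^2}k\Big(\frac{\beta+2}\Delta-\frac{1+y}D\Big)+2(1-2y)F-F^2,\\[4pt]
N_1={}&-24x^2y^3nZ^5+2xy^2\big((j+4y)\alpha-2yn\big)Z^3+4y^2\alpha Z\\
&+\frac{128x^3y^4}{\Delta^3}+\frac{24x^3y^3}{\Delta^2}+\frac{xy^2(y-16)}\Delta\\
&+\frac{8x^2y^2}{k^2}\Big(\frac{2-x+2y}\Delta-\frac yD\Big)-4y^2+\frac{xy^2(6-5y)}{k^2}.
\end{aligned}\tag{12}$$
With $z=y/(t-y)$, order $\epsilon^2$ gives
$$\begin{aligned}
L_2={}&-4y^2\Big\{30x^3y^2n^2Z^7+3x^2y\big(n\alpha(x-6y)+2yn^2-xy\alpha\big)Z^5\\
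&\qquad\quad+\big(x^2(15y^2-4y-4xy-xj)-2xyn\alpha\big)Z^3-2x(1+x-4y)Z+Z^{-1}\Big\}\\
&+xy\,E\big[12s^3tw^4-2x(8-21s+11x)w^3-s(2+20s-36x+11s^3)w^2\\
&\qquad\quad+(12-32s+11x+6s^3-x^2)w\big]\\
&+\frac{4x^2y^2}kE\Big[\frac td\Big\{(1+2z)\Big(t(s-4+2sw)+\frac{x(2+y+y^2)}{k^2}\Big)+2z(1+z)\Big(st+xz+\frac{2x}k\Big)\Big\}\Big]\\
&+y^2\Big\{4k-20x-\frac{4x}k-\frac{x^2(4-24k+3k^2)}{k^3}+\frac{x^3(8-24k+15k^2-3k^3)}{k^5}-\frac{x^4(1+y)^4}{k^7}\Big\}.
\end{aligned}\tag{13}$$
The last line concerns only widths at most two, and is determined in section 5.1.

### 3.4 Loops of vertical excess one

These loops need no new trace. Put $X_Q(a,b)=\sum_{i=0}^a\operatorname{tr}JK^iQK^{a-i}JK^b$.

At height $H\ge2$, one of the $2H$ vertical steps is replaced by a zigzag of three steps. This inserts $J^2$ in the trace. The two choices in the top row give the same cyclic sequence, as do the two in the bottom row. The loop sum is therefore
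$$\mathcal L_H^*=\operatorname{tr}J^3K^hJK^h-X_{J^2}(h,h).$$

Equations (4) and (5) give
$$\begin{aligned}
X_{J^2}(h,h)&=2X_{\dot K}(h,h)+H\big(\tau(h,h)-\tau(h+2,h)\big),\\
X_{\dot K}(h,h)&=\dot\tau(H,h)-\tau(h+2,h)-\tau(H,H)-X_{\dot K}(h-1,H),\\
X_{\dot K}(h-1,H)&=h\big(\tau(H,H)-\kappa\,\tau(H,h)\big)+\tfrac c2X_\Gamma(h-1,H),\\
\operatorname{tr}J^3K^hJK^h&=\tau(h+2,h)-2\kappa\,\tau(H,h)+\tau(h,h)-2c\,\mathcal U_{H+1}+2c^2\sigma^We_0^TK^HJK^He_W.
\end{aligned}$$
Also $X_\Gamma(h-1,H)=4\,\mathcal U_{H+1}-2\mathcal N_{H+1}$, because it is the sum defining $\mathcal N_{H+1}$ without its two end terms, multiplied by $-2$. With (6) and (7) we obtain
$$\begin{aligned}\mathcal L_H^*={}&4\dot{\mathcal M}_H+4\kappa H\mathcal M_H+2h\mathcal L_H-6(H+1)\mathcal L_{H+1}\\&-2c\,\mathcal N_{H+1}-2c(H+2)\,\mathcal U_{H+1}+2c^2\sigma^We_0^TK^HJK^He_W.\end{aligned}$$

Multiply by $y^{H+1}$, sum, and pass to exact width. The dot becomes $2\theta_x$, and the factor $c$ before $\mathcal N$ and $\mathcal U$ becomes $-2xr$. For the last term, (9) gives
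$$c\,e_0^TGJ\tilde Ge_W=B+\tilde B+\frac{A\tilde B-B\tilde A}{\eta-\tilde\eta}.$$
As before, only the part linear in $\rho,\tilde\rho$ matters. It contributes $-8x^2yr^2\big\langle\nu\tilde\nu\,\delta\big(\eta\varphi^2/(1-x\lambda)\big)\big\rangle$, with poles at $\lambda=1/x$ and $\eta=1$. The coefficient of $\epsilon$ is then
$$\begin{aligned}
L_{11}={}&y(8\theta_x+4\theta_y)M_1+8xy\,\theta_yM+(2y\theta_y-2y-6\theta_y)L_1\\
&+4x(N_1-j\bar M)+4x(\theta_y+1)(U_1-jU)+8x^2yj\Big(\frac{j(3+4x)}{\bar D}-\frac{2xj^3}{\bar D^2}-\frac4n\Big)\\
&+\frac{8x^2y}k+12x^2y-16x^3y+x^2y^2\Big(\frac12-\frac{1+x^2}{j^2}\Big).
\end{aligned}\tag{14}$$
The last line concerns only width or height at most two, and is determined in section 5.2.

### 3.5 Marked convex polygons

Four more convex series are needed.

**Reflex corners.** Let $\mathsf r$ be their number. By the Cauchy–Binet formula, $\mathcal L_H$ is a sum over sequences of $H$ rows. Consecutive rows $[a,b]$ and $[a',b']$ contribute the minor $K_{aa'}K_{bb'}-K_{ab'}K_{ba'}$.

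Add a multiple of the identity to $K$ and differentiate with respect to that multiple. The derivative of $\mathcal L_H$ is $2h\mathcal M_{H-1}$. At excess zero, two terms in the derivative of a minor mark an empty run of a convex polygon. The other two subtract pairs of polygons meeting at a corner. So empty runs are counted by $2y\theta_yM+2U^2$. Each of the $2h$ runs between rows is either empty or has one reflex corner, whence
$$\Sigma:=[\text{perimeter}-\mathsf r]=2(\theta_x+1)C+2y\theta_yM+2U^2.\tag{15}$$

**The top two rows.** For height at least two, let $\mathsf o$ be the number of columns that meet both of these rows. Deleting the first cell shows that polygons whose top row overhangs on the left are counted by $x\bar V$. Hence $[\mathsf o]=M-\bar F/j-2x\bar V/j$.

Let $M^*$ count polygons with a marked top cell that has three neighbours. From the $\mathsf o$ cells we remove each end of the top row that does not overhang. The two ends coincide when $\mathsf t=1$, a case counted by $yM$. So
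$$M^*=[\mathsf o]-2(C-\bar F-x\bar V)+yM=(1+y)M-\frac{\bar F}j-2(C-\bar F)-\frac{2x^2\bar V}j.\tag{16}$$

**A missing corner.** Let $Y$ count polygons that lack the top-left corner cell but contain the cell below it. Call a polygon *flush* if it contains both cells. Filling in the top row shows that $Y$ is the sum of $\mathsf o-1$ over flush polygons.

Let $U_{\mathsf t}$ be the sum of $\mathsf t$ over polygons containing the top-left corner. Those that are not flush are counted by $xy+xU$, so flush polygons are counted by $jU-xy$. A flush polygon arises by adding a top row, which can overhang on the right only above an inverted pyramid. Thus
$$jU-xy=yU_{\mathsf t}+x^2y^2/\bar D.$$
Over flush polygons, $\mathsf t$ sums to $jU_{\mathsf t}-xy-xU$, and the length of the overhang sums to $x^2y^2/(j\bar D)$. Therefore
$$Y=x\bar DZ-xj-\frac{x^2y(j^2+y)}{j\bar D}.\tag{17}$$

**A full corner.** Corner polygons containing both neighbours of the corner cell are counted by
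$$U^*=U-(xy+xU)-(xy+yU)+xy=nU-xy.\tag{18}$$

## 4. The 1-convex generating function

Consider gluing a convex polygon on top of a set of width at least two. It is either a column standing on any top cell, or a wider corner polygon extending outwards from an occupied top corner. Gluing therefore multiplies the weight by
$$F\,\mathsf t+V\cdot(\text{number of occupied top corners}).\tag{19}$$
On a set of width one it multiplies the weight by $M$. Pairs of convex polygons glued one above the other are thus counted by
$$\Pi_1=F(M-F)+2V^2+FM.\tag{20}$$
Proposition 1 gives $C_{10}=L_1+\Pi_1$ and $\mathcal C_1=C_{10}+\bar C_{10}$, which solves the problem treated by Lin [9].

## 5. Derivation of the 2-convex generating function

### 5.1 Case 1: excess (2,0)

No two pieces of a cluster share a row, and there are no holes.

The only clusters of excess $(1,0)$ and width one are pairs of columns. So (19) gives
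$$\mathrm{Glue}=2F(M_1+F^2)+4V(U_1+F^2)-2F^2M.$$

In a chain whose middle piece has width at least two, two wide outer pieces must sit at opposite corners. A middle piece of width one can be deleted, leaving a glued pair. Hence
$$\mathrm{Chain}=F^2(T-F)+4FV(R-F)+2V^2(S-F)+F\Pi_1.$$

In a pair sharing two columns, the two facing rows must both meet one of those columns. Corner polygons of width two are counted by $F_2=x^2y(1+y)/k^3$, and wider ones by $V_3=V-F_2$.

Suppose both polygons are wider than two. They overlap at their ends, in one of two ways. The facing row of each meets both common columns, only its own outer one, or only its inner one, with weights $kV_3$, $yV_3$ and $\bar Y-yF_2$. The outer column of one polygon is the inner column of the other.

Suppose instead that one polygon has width two. Its facing row is full, with weight $kF_2$, or is a specified single cell, with weight $yF_2$. The other polygon carries a marked pair of adjacent columns. Its facing row meets both, with weight $M-C$, or only a specified one, with weight $C-U$.

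Adding these, and removing the double count when both widths are two, gives
$$\begin{aligned}\mathrm{Pair}=\Pi_2:={}&2(1-y^2)V_3^2+4V_3(\bar Y-yF_2)\\&+2F_2\big((1+y)M+kC-2U\big)-(1+2y-y^2)F_2^2.\end{aligned}\tag{21}$$
Equation (3) now reads
$$C_{20}=L_2+2FM_1+4VU_1+F^2T+4FVR+2V^2S+\Pi_2.\tag{22}$$

In a polygon of width two, each block of half rows between two full rows adds one to the excess. So
$$C_{20}=x^4\,\frac yk\Big(\frac{2y^2}{k^2}\Big)^2\Big(\frac{1+y}k\Big)^2+O(x^5).$$
Together with (22), this determines the last line of (13).

### 5.2 Case 2: excess (1,1)

Clusters of excess $(0,1)$ have width at least two. So (19) and its transpose give
$$\mathrm{Glue}=2(F\bar N_1+\bar FN_1)+4(V\bar U_1+\bar VU_1).$$

A chain has its outer pieces on adjacent sides of the middle one, which can happen in four ways. Neither outer piece may extend past the side that carries the other. Hence
$$\mathrm{Chain}=4(F\bar FT'+F\bar VR+\bar FV\bar R+V\bar VS).$$

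In a pair, the common row and column meet in one cell. Any equal or adjacent cells of the two polygons must include this cell. So the polygons are in contact exactly when it belongs to one of them and belongs or is adjacent to the other.

Two intervals through a common column share only that column when, on each side, at least one of them ends there. If $e,f$ and $e',f'$ indicate these endings, the condition is
$$(e+e'-ee')(f+f'-ff')=1.$$
Expanding this product, and grouping terms by the number $0,1,2$ of conditions imposed on each interval, gives the matrix $Q$ below. The same applies to rows.

Consider convex polygons with a marked cell of the MBR that lies in $a$ specified extreme columns and $b$ specified extreme rows. Let $I_{ab}$ count those containing the cell. Let $O_{ab}$ count those adjacent to it but not containing it. Then
$$Q=\begin{pmatrix}0&0&1\\0&2&-2\\1&-2&1\end{pmatrix},\quad I=\begin{pmatrix}I_{00}&M&\bar F/j\\\bar M&U&\bar F\\F/k&F&xy\end{pmatrix},\quad O=\begin{pmatrix}O_{00}&O_{01}&0\\\bar O_{01}&O_{11}&0\\0&0&0\end{pmatrix},\tag{23}$$
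and $\mathrm{Pair}=\frac12\operatorname{tr}\big(I^TQ(I+2O)Q\big)$.

The entry $I_{00}$ occurs only in the term $xyI_{00}$. We may therefore subtract Hole by omitting from $I_{00}$ the cells whose deletion leaves a polyomino with a hole. With this convention, the four unknown entries are
$$\begin{aligned}
O_{00}&=\Sigma-2M-2\bar M,\qquad O_{11}=Y+\bar Y-U^*+F\bar F,\\
O_{01}&=2\big(M^*+C-U-x\bar V+\bar FU-xY/j\big),\\
I_{00}&=\Sigma-4C-\frac yx\Pi_1-\frac xy\bar\Pi_1+xy\\
&\quad+\frac{2(U^*)^2}{xy}+\frac{2y}kM^*+\frac{2x}j\bar M^*-\frac{8xy}{jk}U^*+\frac{3x^3y^3}{j^2k^2}.
\end{aligned}\tag{24}$$

**The entry $O_{00}$.** Each boundary edge not on the MBR faces one exterior cell of the MBR. A cell is faced twice exactly at a reflex corner.

**The entry $O_{11}$.** One of the two neighbours of the missing corner cell must be present. If both are, adding the corner gives any polygon counted by $U^*$ except a hook made of one row and one column. Hooks are counted by $F\bar F$.

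**The entry $O_{01}$.** By symmetry we double the count of cells to the left of the top row. The cell immediately to its left contributes $C-U$.

Any other such cell lies above the second row. Extend the top row to it and mark the old left end. This gives a polygon with no left overhang, in which one of the $\mathsf o$ cells other than the first two is marked. Over polygons with no left overhang, $\mathsf o-2$ sums to
$$[\mathsf o]-(C-\bar F)-xY/j-(C-\bar F-x\bar V).$$
Here $xY/j$ is the sum of $\mathsf o-1$ over polygons with a left overhang. Finally we add back those with $\mathsf o=1$. Their top row is a single cell or overhangs on the right, so they are counted by $yM+\bar FU$.

**The entry $I_{00}$.** Its first line counts cells with an exposed side, by inclusion–exclusion over the four sides.

- Single sides give the perimeter.
- Adjacent pairs of sides give the $\mathsf r+4$ convex corners.
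- The left and right sides together give rows of length one, counted by $y\Pi_1/x+2yM+xy$.
- Those two sides with the top, or with the bottom, give $yM+xy$.
- The transposed terms are similar, and all four sides give $xy$.

Its second line counts cells with four neighbours whose deletion disconnects the polygon. This happens when the number $q$ of missing diagonal neighbours is at least two. The indicator of that event is $\binom q2-2\binom q3+3\binom q4$.

By convexity, a missing diagonal neighbour empties its whole quadrant. Two opposite empty quadrants leave two corner polygons, with weight $(U^*)^2/(xy)$. Two empty upper quadrants leave a column above a marked top cell, with weight $yM^*/k$. Three give $xyU^*/(jk)$, and four give a cross, with weight $x^3y^3/(j^2k^2)$.

Equation (3) now reads
$$\begin{aligned}
C_{11}={}&L_{11}+2(F\bar N_1+\bar FN_1)+4(V\bar U_1+\bar VU_1)\\
&+4(F\bar FT'+F\bar VR+\bar FV\bar R+V\bar VS)+\tfrac12\operatorname{tr}\big(I^TQ(I+2O)Q\big).
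\end{aligned}\tag{25}$$
A polygon of excess $(1,1)$ has width and height at least three, so $x^4y^4$ divides $C_{11}$. This determines the last line of (14).

### 5.3 The 2-convex generating function

**Theorem 2.** *The anisotropic half-perimeter generating function of 2-convex polygons is*
$$\mathcal C_2(x,y)=C_{20}(x,y)+C_{11}(x,y)+C_{20}(y,x),$$
*where $C_{20}$ and $C_{11}$ are given by (22) and (25), and their ingredients by (11)–(18), (20), (21), (23) and (24). In particular, for polynomials $P_1$ and $P_2$ determined by these formulae,*
$$\mathcal C_2=\frac{P_1}{(1-x)^3(1-y)^3\Delta^{7/2}}+\frac{P_2}{(1-x)^7(1-y)^7\big((1-x)^2-y\big)^3\big((1-y)^2-x\big)^3(1-x-y)\Delta^4}.$$

*Proof.* The first statement combines the two cases. The denominators can be read from the formulae, since the product of the two values of $d$ is $\Delta$ and that of the two values of $t-y$ is $D$. The factor $D$ could enter the part odd in $Z$ only through $U(U_1+\bar Y)$. Its poles in (12) and (17) cancel in that sum, and the same holds for $\bar D$. $\square$

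Two points matter when comparing with the arXiv version of [1].

1. The sign of the rational term there must be reversed, in both the isotropic and the anisotropic formula. As printed, the lowest-order terms add instead of cancelling.
2. The printed anisotropic formula has $x$ and $y$ marking the dimensions of the MBR. It corresponds to $C_{20}/x^2+C_{11}/(xy)+\bar C_{20}/y^2$, which (22) and (25) also give.

As a check, independent of the proof, we evaluated the rational and algebraic parts separately:

| Series | Point | Value |
|---|---|---|
| $\mathcal C_2$ | $(2,2)$ | $-834.6878+1578.822\,Z$ |
| $C_{20}/x^2+C_{11}/(xy)+\bar C_{20}/y^2$ | $(-1,3)$ | $-179.6372+194.8558\,Z$ |

With the sign corrected, the isotropic and anisotropic polynomials of [1] give the same values to the figures shown.

## 6. Summary and outlook

The sign in the Kac–Ward formula enforces self-avoidance exactly for convex polygons. For concavity index two, it fails only through clusters of at most three pieces and through one-cell holes. The loop sums come from the single resolvent (8), and the corrections come from gluing rules and marked convex polygons.

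The same two expansions hold for every $m$, with clusters of at most $m+1$ pieces. For $m=3$ one would also need loops of vertical excess one to second order in $\epsilon$, and more marked series. We have not carried out that calculation.
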